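# A short proof of the Freni–Matthews theorem on residually constructible extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freni and Matthews proved that every intermediate model of a res-constructible extension of $T$-convexly valued o-minimal fields is res-constructible if and only if the extension has countable dimension or its value group is short. We give a short proof of the full theorem. It uses one additive invariant: the dimension of an extension minus the dimension of its residue field extension.

## 1. Introduction

Let $T$ be a complete o-minimal theory expanding the theory of real closed fields, in a language $L$ of any cardinality. A convex subring of a model of $T$ is *$T$-convex* if it is closed under all continuous $\emptyset$-definable total unary functions. The theory of models of $T$ with a proper $T$-convex subring is denoted $T_{\rm convex}$ [DL].

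Fix an elementary extension $(E,\mathcal O\cap E)\preceq(M,\mathcal O)$ of models of $T_{\rm convex}$. Write $v:M^\times\to\Gamma$ for the valuation and $\bar y$ for the residue of $y\in\mathcal O$. The residue field is again a model of $T$. Definable closure, independence and dimension always refer to the language $L$.

An *intermediate model* is an $L$-structure $F$ with $E\preceq F\preceq M$. A *residual basis* of $F$ is a set $Q\subseteq\mathcal O$ such that $F=\operatorname{dcl}(E\cup Q)$ and the family $(\bar q)_{q\in Q}$ is independent over the residue field of $E$. We call $F$ *res-constructible* (over $E$) if it has a residual basis. The group $\Gamma$ is *short* if it has no uncountable well-ordered subset.

**Theorem** (Freni–Matthews [FM, Theorem A]). *Suppose that $M$ is res-constructible. The following are equivalent.*

- (i) *$\dim(M/E)$ is countable, or $\Gamma$ is short.*
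- (ii) *Every intermediate model is res-constructible.*
- (iii) *Every intermediate model with the same residue field as $M$ is res-constructible.*

### Previous work

Freni and Matthews used this theorem to answer a problem of Tressl on pseudo-completions [Tr, Problem 5.12]. To my knowledge, theirs is the only previous proof.

For (i)⇒(ii), they fix a standard part map and introduce "orthogonal" and "strong" res-constructions, defined through implications between $T_{\rm convex}$-types. After the preparatory results of [FM, §3.1], the argument takes nine further auxiliary statements [FM, §3.2]. These move strong constructions by automorphisms, extend them, settle the case of an intermediate model with full residue field, and then descend to the general case. Their proof of (iii)⇒(i) uses Freni's trichotomy theorem for cuts [Fr].

### What is new

The theorem is theirs; the contribution here is a simpler proof under the same hypotheses. We work with an integer $\delta(b/X)\geq 0$, the *deficit*, which is additive in towers. If $\Gamma$ is short, the deficit of a single element is determined by countably many parameters (Lemma 3). The main step of (i)⇒(ii) then consists of cancelling two equal terms in the identity

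$$\delta(b/Z)+\delta(x/Zb)=\delta(x/Z)+\delta(b/Zx).$$

This removes the orthogonal and strong constructions, the automorphism argument, and the reduction to full residue field with its descent step. The converse becomes a dimension count that needs no classification of cuts. The whole proof uses three lemmas, and assumes no result of [FM] or [Fr].

Three ideas are borrowed.

- The counterexample in §5, its two filtrations and the count of its residues come from [FM]. Only the verification is simplified.
- The choice of a countable set in Lemma 3 adapts their observation that, when $\Gamma$ is short, types adding no residue are countably determined [FM, §3.1].
- The use of closed sets in §4 is modelled on Shelah's argument that, in a countable stable theory, subsets of constructible sets are constructible ([Sh]; see [TZ, Chapter 9]).

For a related result on subspaces of free valuated vector spaces, see Hill [H].

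## 2. The deficit

We use the basic facts of o-minimality [PS, D1]: $\operatorname{dcl}$ is a pregeometry, definably closed sets are elementary substructures, and the type of an element over a model is determined by its cut.

For $X\subseteq M$, put $\langle X\rangle=\operatorname{dcl}(E\cup X)$ and let $k(X)$ be the residue field of $\langle X\rangle$. Thus $k(X)$ is the union of the $k(X_0)$ for finite $X_0\subseteq X$. Inside $\langle\,\cdot\,\rangle$, $k$ and $\delta$, juxtaposition denotes union.

We need three classical facts of van den Dries and Lewenberg, all of which are also used in [FM]. Let $A$ be an intermediate model.

**(F1)** [DL, (3.10), (3.13)] We have $(E,\mathcal O\cap E)\preceq(A,\mathcal O\cap A)\preceq(M,\mathcal O)$. This serves only to identify our intermediate models with those of [FM].

**(F2)** [DL, §2, especially (2.12); D2, §1] There are elementary substructures of $A$ contained in $\mathcal O$. Each extends to a maximal one, which we call a *lift* for $A$. The residue map restricts to an $L$-isomorphism from any lift for $A$ onto $k(A)$. In particular, $k(A)\preceq k(M)$.

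**(F3)** [DL, (5.3)] For every $x\in M$, we have $\dim(k(Ax)/k(A))\le 1$.

For $X\subseteq M$ and finite $b\subseteq M$, define the *deficit*

$$\delta(b/X)=\dim\big(\langle Xb\rangle/\langle X\rangle\big)-\dim\big(k(Xb)/k(X)\big).$$

It depends only on $\langle X\rangle$ and $\langle Xb\rangle$. Iterating (F3) gives $\delta\ge0$. Both dimensions are additive in towers, so

$$\delta(bc/X)=\delta(b/X)+\delta(c/Xb).\tag{1}$$

For a single element $x$, the deficit is $1$ if $x\notin\langle X\rangle$ and $k(Xx)=k(X)$, and is $0$ otherwise.

Suppose that $Y\subseteq\mathcal O$ and that the family $(\bar y)_{y\in Y}$ is independent over $k(X)$. Then

$$Y\text{ is independent over }\langle X\rangle,\qquad k(XY)=\operatorname{dcl}\big(k(X)\cup\bar Y\big).\tag{2}$$

Indeed, we may assume that $Y$ is finite, and then

$$|Y|\le\dim\big(k(XY)/k(X)\big)\le\dim\big(\langle XY\rangle/\langle X\rangle\big)\le|Y|.$$

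This also shows that $\delta(Y/X)=0$ when $Y$ is finite.

**Lemma 1.**

(a) *If $Q$ is a residual basis of $A$ and $Q'\subseteq Q$, then $\delta(b/Q')=0$ for every finite $b\subseteq A$.*

(b) *If $\delta(b/X)=0$, there is a finite $C\subseteq X$ such that $\delta(b/Y)=0$ whenever $C\subseteq Y\subseteq X$.*

(c) *Let $(X_\alpha)_{\alpha\le\kappa}$ be an increasing chain of subsets of $M$, continuous at limits, with $X_0=\emptyset$. Suppose that for each $\alpha<\kappa$ the set $X_{\alpha+1}\setminus X_\alpha$ is countable, and $\delta(b/X_\alpha)=0$ for all finite $b\subseteq X_{\alpha+1}$. Then $\langle X_\kappa\rangle$ is res-constructible.*

*Proof.* (a) Choose a finite $q\subseteq Q\setminus Q'$ with $b\subseteq\langle Q'q\rangle$. By (2), $k(Q')=\operatorname{dcl}(k(E)\cup\overline{Q'})$, so the residues of $q$ are independent over $k(Q')$. Hence

$$\delta(b/Q')\le\delta(bq/Q')=\delta(q/Q')=0.$$

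(b) Choose a finite tuple $y$ in $\mathcal O\cap\langle Xb\rangle$ whose residues form a basis of $k(Xb)$ over $k(X)$. By (2) and $\delta(b/X)=0$, it is a basis of $\langle Xb\rangle$ over $\langle X\rangle$. Take a finite $C\subseteq X$ with $\langle Cb\rangle=\langle Cy\rangle$. If $C\subseteq Y\subseteq X$, then $\bar y$ is independent over $k(Y)$, and so $\delta(b/Y)=\delta(y/Y)=0$.

(c) Well-order $X_\kappa$ by listing the blocks $X_{\alpha+1}\setminus X_\alpha$ one after another, each in order type at most $\omega$. Let $x$ lie in block $\alpha$, and let $P$ be its set of predecessors. Then $P=X_\alpha\cup b$ for a finite $b\subseteq X_{\alpha+1}$, so (1) gives $\delta(x/P)\le\delta(bx/X_\alpha)=0$.

Whenever $x\notin\langle P\rangle$, we can therefore choose $y_x\in\mathcal O\cap\langle Px\rangle$ with $\bar y_x\notin k(P)$. By exchange, $\langle Py_x\rangle=\langle Px\rangle$. By induction, the elements $y_x$ generate $\langle X_\kappa\rangle$ over $E$. Their residues are independent over $k(E)$, because $k(P)$ is definably closed and contains $k(E)$ and all the residues chosen earlier. ∎

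## 3. Countably many parameters determine the deficit

**Lemma 2.** *Let $B\subseteq A$ be intermediate models, and let $x\in M$ satisfy $k(B)\subsetneq k(Bx)\subseteq k(A)$. Then there is an embedding of valued fields $\sigma:\langle Bx\rangle\to A$ fixing $B$ pointwise.*

*Proof.* Choose a lift $K$ for $B$. Extend it to a lift $K_1$ for $\langle Bx\rangle$ and to a lift $K_2$ for $A$. Pick $y_1\in K_1$ and $y_2\in K_2$ with the same residue $\xi\notin k(B)$. By exchange, $\langle Bx\rangle=\langle By_1\rangle$.

No element of $B$ lies in the closed interval between $y_1$ and $y_2$, since it would have residue $\xi$. So $y_1$ and $y_2$ realize the same cut over $B$, and there is an $L$-isomorphism

$$\sigma:\langle By_1\rangle\to\langle By_2\rangle\subseteq A$$

over $B$ with $\sigma(y_1)=y_2$.

Put $D_i=\operatorname{dcl}(K\cup\{y_i\})\subseteq K_i\subseteq\mathcal O$. By (F2), the residue map sends $D_i$ onto $\operatorname{dcl}(k(B)\cup\{\xi\})$, which equals $k(By_i)$ by (2). Hence the valuation ring of $\langle By_i\rangle$ is the convex hull of $D_i$ in $\langle By_i\rangle$. Since $\sigma$ preserves order and $\sigma(D_1)=D_2$, it maps one valuation ring onto the other. ∎

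**Lemma 3.** *Suppose that $\Gamma$ is short. For all $x\in M$ and $X\subseteq M$, there is a countable $C\subseteq X$ such that*

$$\delta(x/Y)=\delta(x/X)\quad\text{whenever }C\subseteq Y\subseteq X.$$

*Proof.* If $\delta(x/X)=0$, apply Lemma 1(b). Otherwise put $A=\langle X\rangle$, so that $x\notin A$ and $k(Ax)=k(A)$.

Every linear order has a well-ordered cofinal subset. So every subset of $\Gamma$ has a countable cofinal subset and, by negation, a countable coinitial subset. We use this to find a countable $D\subseteq A$ with the following property:

$(*)$ No embedding of valued fields $\sigma:\mathbb Q(D,x)\to A$ fixes $D$ pointwise.

*Case 1: the set $v(x-A)$ has no largest element.* Choose a countable $D\subseteq A$ with $v(x-D)$ cofinal in $v(x-A)$. Suppose that $\sigma$ exists, and put $x'=\sigma(x)\in A$. Take $c,d\in D$ with

$$v(x-x')<v(x-c)<v(x-d).$$

The ultrametric inequality gives $v(x'-c)=v(x-x')=v(x'-d)$. But applying $\sigma$ to the second displayed inequality gives $v(x'-c)<v(x'-d)$, a contradiction.

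*Case 2: the set $v(x-A)$ has a largest element $\gamma=v(x-c)$, with $c\in A$.* Then $\gamma\notin v(A^\times)$. For if $\gamma=v(d)$ with $d\in A$, then $(x-c)/d$ has the same residue as some $e\in\mathcal O\cap A$, and $v(x-c-de)>\gamma$.

Choose a countable $D\subseteq A$ containing $c$, such that $v(D\setminus\{0\})$ contains a cofinal subset of the part of $v(A^\times)$ below $\gamma$ and a coinitial subset of the part above $\gamma$. Suppose that $\sigma$ exists, and put $x'=\sigma(x)$. As $x'-c\in A^\times$, some $d\in D$ satisfies

$$v(x'-c)\le v(d)<v(x-c)\qquad\text{or}\qquad v(x-c)<v(d)\le v(x'-c).$$

In either case, applying $\sigma$ to the strict inequality contradicts the weak one. This proves $(*)$.

Now take a countable $C\subseteq X$ with $D\subseteq\langle C\rangle$. Let $C\subseteq Y\subseteq X$ and put $B=\langle Y\rangle$. If $\delta(x/Y)=0$, then, since $x\notin B$,

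$$k(B)\subsetneq k(Bx)\subseteq k(Ax)=k(A).$$

Lemma 2 then contradicts $(*)$. Hence $\delta(x/Y)=1=\delta(x/X)$. ∎

## 4. Proof of (i)⇒(ii)

Let $R$ be a residual basis of $M$, and let $F$ be an intermediate model.

If $\dim(M/E)$ is countable, write $F=\langle X\rangle$ with $X$ countable. Lemma 1(a) gives $\delta(b/\emptyset)=0$ for every finite $b\subseteq M$. So Lemma 1(c), applied to the chain $\emptyset\subseteq X$, shows that $F$ is res-constructible.

Now suppose that $\Gamma$ is short. Well-order the set $M$ so that $F$ is an initial segment. All order terminology in this section refers to this well-order. For each $x\in M$, let $P_x$ be the set of predecessors of $x$, and choose:

- a finite $R_x\subseteq R$ with $x\in\langle R_x\rangle$;
- by Lemma 3, a countable $C_x\subseteq P_x$ such that $\delta(x/Y)$ takes the same value for all $Y$ with $C_x\subseteq Y\subseteq P_x$.

Call $X\subseteq M$ *closed* if $R_x\cup C_x\subseteq X$ for all $x\in X$. Unions of closed sets are closed. Every element of $M$ lies in a countable closed set, obtained by closing off in $\omega$ steps.

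**Claim.** *If $X$ is closed and $b\subseteq F$ is finite, then $\delta(b/X\cap F)=0$.*

*Proof.* Since $X$ is closed, $\langle X\rangle=\langle X\cap R\rangle$. Thus $\delta(b/X)=0$ by Lemma 1(a). Let $Y$ be the least initial segment of $X$ that contains $X\cap F$ and satisfies $\delta(b/Y)=0$. Suppose that $Y\ne X\cap F$.

Then $Y$ has a last element $x$. Otherwise, some proper initial segment of $Y$ would contain both $X\cap F$ and the finite set given by Lemma 1(b), contrary to minimality. Moreover $x\notin F$, so $b\subseteq F\subseteq P_x$.

Put $Z=Y\setminus\{x\}=X\cap P_x$. As $X$ is closed,

$$C_x\subseteq Z\subseteq Z\cup b\subseteq P_x,$$

and therefore $\delta(x/Zb)=\delta(x/Z)$. Computing $\delta(bx/Z)$ in two ways by (1) gives

$$\delta(b/Z)+\delta(x/Zb)=\delta(x/Z)+\delta(b/Zx).$$

Hence $\delta(b/Z)=\delta(b/Y)=0$. Since $Z\supseteq X\cap F$, this contradicts the minimality of $Y$. ∎

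Enumerate $F=\{f_\alpha:\alpha<\kappa\}$ and choose countable closed sets $W_\alpha\ni f_\alpha$. By the Claim, the sets

$$X_\alpha=F\cap\bigcup_{\beta<\alpha}W_\beta\qquad(\alpha\le\kappa)$$

satisfy the hypotheses of Lemma 1(c). Since $X_\kappa=F$, the model $F$ is res-constructible. ∎

## 5. Proof of (iii)⇒(i)

The implication (ii)⇒(iii) is trivial, so this will complete the proof of the theorem. Suppose that (i) fails, and let $R$ be a residual basis of $M$. Then $R$ is uncountable, and there are $t_\alpha\in M^\times$ $(\alpha<\omega_1)$ whose values are strictly increasing. After rescaling, we may assume that these values are positive.

**The model.** Choose pairwise disjoint sets $R_n\subseteq R$ $(n<\omega)$, each of size $\aleph_1$. Each $t_\alpha$ is definable over $E$ from finitely many elements of $R$, so it lies in $\langle R\setminus R_n\rangle$ for some $n$. Passing to an uncountable subsequence, we may assume that one $n$ works for every $\alpha$.

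Put $S=R\setminus R_n$, and list $R_n$ without repetition as $r$ and $r_\alpha$ $(\alpha<\omega_1)$. Define

$$a_\alpha=r+t_\alpha r_\alpha,\qquad F=\langle S\cup\{a_\alpha:\alpha<\omega_1\}\rangle .$$

For $\alpha<\beta<\omega_1$ we have

$$\bar a_\alpha=\bar r,\qquad \overline{(a_\alpha-a_\beta)/t_\alpha}=\bar r_\alpha.\tag{3}$$

All the $t_\alpha$ lie in $\langle S\rangle\subseteq F$, so $k(F)$ contains $\bar R$. By (2), $k(F)=k(M)$. It remains to show that $F$ has no residual basis. Suppose that $Q$ is one.

**Closing off.** There are countable sets $S'\subseteq S$ and $Q'\subseteq Q$, and a nonzero limit ordinal $\lambda<\omega_1$, such that

$$A:=\langle Q'\rangle=\langle S'\cup\{a_\alpha:\alpha<\lambda\}\rangle,\qquad t_\alpha\in\langle S'\rangle\ \text{ for all }\alpha<\lambda .$$

To find them, start with $S_0=\emptyset$ and $\lambda_0=0$. Given $S_m$ and $\lambda_m$, choose a countable $Q_m\subseteq Q$ with

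$$S_m\cup\{a_\alpha:\alpha<\lambda_m\}\subseteq\langle Q_m\rangle.$$

Then choose a countable ordinal $\lambda_{m+1}>\lambda_m$ and a countable set $S_{m+1}$, with $S_m\subseteq S_{m+1}\subseteq S$, such that

$$Q_m\subseteq\langle S_{m+1}\cup\{a_\alpha:\alpha<\lambda_{m+1}\}\rangle,\qquad \{t_\alpha:\alpha<\lambda_{m+1}\}\subseteq\langle S_{m+1}\rangle.$$

Take $S'=\bigcup_m S_m$, $Q'=\bigcup_m Q_m$ and $\lambda=\sup_m\lambda_m$.

**The element $a_\lambda$ is not in $A$.** The model $\langle R\setminus\{r_\lambda\}\rangle$ contains $A$, $r$ and $t_\lambda$. By (2), it does not contain $r_\lambda=(a_\lambda-r)/t_\lambda$. Hence $a_\lambda\notin A$.

**The element $a_\lambda$ adds no residue to $A$.** Let $I\subseteq\lambda$ be finite, and put $b=\{a_\lambda\}\cup\{a_\alpha:\alpha\in I\}$. By (F3), $k(S'b)$ has dimension at most $|I|+1$ over $k(S')$. It contains $\bar a_\lambda=\bar r$ and, by (3) with $\beta=\lambda$, the residues $\bar r_\alpha$ for $\alpha\in I$. These $|I|+1$ residues are independent over $k(S')$ by (2). So they form a basis of $k(S'b)$ over $k(S')$.

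They all lie in $k(A)$ already: we have $\bar r=\bar a_0$, and for $\bar r_\alpha$ we can use (3) with $\beta=\alpha+1<\lambda$. Thus $k(S'b)\subseteq k(A)$. Taking the union over all $I$ gives $k(Aa_\lambda)=k(A)$.

The last two steps show that $\delta(a_\lambda/Q')=1$, contradicting Lemma 1(a). So $F$ is not res-constructible, and (iii) fails. ∎

## References

[D1] L. van den Dries, *Tame Topology and O-minimal Structures*, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

[D2] L. van den Dries, *$T$-convexity and tame extensions II*, J. Symbolic Logic 62 (1997), 14–34; correction, ibid. 63 (1998), 1597.

[DL] L. van den Dries and A. H. Lewenberg, *$T$-convexity and tame extensions*, J. Symbolic Logic 60 (1995), 74–102.

[Fr] P. Freni, *$T$-convexity, weakly immediate types, and $T$-$\lambda$-spherical completions of o-minimal structures*, arXiv:2404.07646.

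[FM] P. Freni and A. Matthews, *Residually constructible extensions*, arXiv:2501.10033.

[H] P. Hill, *Quotients of valuated vector spaces*, Proc. Amer. Math. Soc. 81 (1981), 14–18.

[PS] A. Pillay and C. Steinhorn, *Definable sets in ordered structures I*, Trans. Amer. Math. Soc. 295 (1986), 565–592.

[Sh] S. Shelah, *On uniqueness of prime models*, J. Symbolic Logic 44 (1979), 215–220.

[TZ] K. Tent and M. Ziegler, *A Course in Model Theory*, Lecture Notes in Logic 40, Cambridge University Press, 2012.

[Tr] M. Tressl, *Pseudo completions and completions in stages of o-minimal structures*, Arch. Math. Logic 45 (2006), 983–1009.
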